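\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}

\begin{document}

\title[Twist maps of the annulus: a short way]{Twist maps of the annulus: a short way to the theorems of Birkhoff and Mather}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Birkhoff's graph theorem and of Mather's connecting theorem for the non wandering homeomorphisms of the annulus that are monotone in the sense of Le Calvez. This class contains the area preserving twist maps. Both theorems follow from two elementary lemmas on the Euclidean angle of a pair of points.
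\end{abstract}

\maketitle

\section{Introduction}

The following notation is used throughout:
\begin{itemize}
\item $\A=\T\times[0,1]$, where $\T=\R/\Z$, has boundary circles $C_0=\T\times\{0\}$ and $C_1=\T\times\{1\}$;
\item $\pi:\tilde\A=\R\times[0,1]\to\A$ is the universal cover, and $\tilde X=\pi^{-1}(X)$;
\item $p_2(x,y)=y$ is the \emph{height}, and $(x,y')$ is \emph{directly below} $(x,y)$ if $y'<y$;
\item $\mathcal V$ is the foliation of $\A$ by vertical segments, oriented upwards;
\item a \emph{continuum} is a non empty compact connected set;
\item a \emph{graph} is the graph of a continuous function $\T\to[0,1]$.
\end{itemize}

All homeomorphisms of $\A$ that we iterate are isotopic to the identity. A set $X$ is \emph{invariant} if $f(X)=X$. The map $f$ is \emph{non wandering} if every non empty open set $O$ meets $f^k(O)$ for some $k\geq1$, as happens when $f$ preserves the area. It is a \emph{positive twist map} if it is a $C^1$-diffeomorphism and the first coordinate of a lift has a positive derivative with respect to $y$.

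\begin{definition*}
A \emph{radial foliation} is the image $\mathcal F$ of $\mathcal V$ by a homeomorphism isotopic to the identity. (It is standard, and part of the setting of \cite[\S2.1]{L2}, that every foliation by arcs going from $C_0$ to $C_1$ has this form.) An arc or a simple loop is \emph{transverse} to $\mathcal F$ if it meets no leaf twice.
\end{definition*}

\begin{definition*}
An open subset of $\A$ is a \emph{lower annulus} if it contains $C_0$ and is homeomorphic to $\T\times[0,1)$. It is a \emph{lower disk} if it meets $C_0$ and is homeomorphic to $\R\times[0,1)$. A lower annulus is \emph{regular} if it is a complementary component of an essential simple loop. A lower disk is \emph{regular} if it is a complementary component either of an arc that meets $C_0$ exactly at its ends, or of an essential simple loop that meets $C_0$ once. Replacing $C_0$ by $C_1$ gives \emph{upper} annuli and disks.
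\end{definition*}

Le Calvez \cite{L2} enlarged the class of twist maps to that of \emph{$\mathcal F$-monotone} homeomorphisms, whose definition is recalled in Section~\ref{s:angles}. He proved the next three results; they are Theorems 3.1, 4.1 and 5.1 of his article. In all three, $\mathcal F$ is a radial foliation and $f$ is a non wandering $\mathcal F$-monotone homeomorphism.

\begin{theorem}\label{t:birkhoff}
An invariant annulus or disk, lower or upper, is regular and has a frontier transverse to $\mathcal F$.
\end{theorem}

\begin{theorem}\label{t:mather}
Assume that $C_0$ and $C_1$ are the only invariant essential simple loops transverse to $\mathcal F$. Then some orbit tends to $C_0$ in the past and to $C_1$ in the future, and another one tends to $C_1$ in the past and to $C_0$ in the future.
\end{theorem}

\begin{theorem}\label{t:pb}
Assume that a lift $\tilde f$ moves every point of $\tilde C_0$ strictly in one direction and every point of $\tilde C_1$ strictly in the other. Then the fixed point set of $\tilde f$ projects onto at least two points of $\A$.
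\end{theorem}

For twist maps, Theorem~\ref{t:birkhoff} goes back to Birkhoff \cite{B1,B2}. Complete proofs are in Herman \cite{H}, Fathi \cite{Fa}, Katok--Hasselblatt \cite{KH}, Katznelson--Ornstein \cite{KO} and Siburg \cite{Si}. Florio \cite{Fl} treats invariant $C^1$ curves by means of torsion. For twist maps again, Theorem~\ref{t:mather} was found by Mather \cite{M} with variational methods, and Le Calvez \cite{L1} gave a topological proof. Its version for homeomorphisms has recently been applied to outer billiards \cite{So}. Theorem~\ref{t:pb} is a case of the Poincar\'e--Birkhoff Theorem.

The work closest to ours is \cite{L2}, from which we borrow the idea that the angle of a pair of points behaves like a Lyapunov function. There, as in the classical topological proofs, one collects the points of an invariant domain $U$ that lie in overhangs. One studies the topology of this set and shows that it is empty. A further argument then excludes vertical segments from the frontier of $U$. For Theorem~\ref{t:mather}, the analysis is done again for domains that are only forward or backward invariant.

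We bypass this analysis. Let $V$ be the set of points of $U$ that can be reached from $C_0$ along a vertical segment of $U$. Suppose that points $z\in V$ accumulate at a point directly above some $w\notin U$. The vector from $z$ to $w$ then points almost straight down. One iterate of $f$ or of $f^{-1}$ turns it past the downward direction, and by monotonicity it never turns back. Yet it must be back whenever $z$ returns to $V$. So $z$ does not return, which is absurd for a non wandering map. This excludes overhangs and vertical segments at the same time, and it proves Theorem~\ref{t:birkhoff}. The same obstruction gives Theorem~\ref{t:mather}, with the approach to the boundary circles in place of the returns. We need no topology on the space of foliations, no approximation by regular domains, and no form of the Jordan curve theorem.

Section~\ref{s:angles} contains the definitions and the two lemmas. Theorems \ref{t:birkhoff} and \ref{t:mather} are proved in Sections \ref{s:birkhoff} and \ref{s:mather}. Section~\ref{s:pb} shows that Theorem~\ref{t:pb} fits in the same setting; the argument there is Le Calvez's, and we claim nothing new for it. No result of \cite{L2} is used in the proofs.

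\section{Angles and monotone maps}\label{s:angles}

\subsection{Angles in the universal covering space}

We measure the angle of a non zero vector counterclockwise from $(0,1)$, \emph{in half-turns}. It is thus an element of $\R/2\Z$, and the odd integers represent the downward direction. Let $W$ be the connected space of pairs $(z,w)$ of distinct points of $\tilde\A$. It is covered by
$$\hat W=\{(z,w,t)\in W\times\R \mid t \text{ represents the angle of } w-z\}.$$
We write $\theta(z,w,t)=t$.

Take an isotopy $(f_s)$ from the identity to $f$, and a continuous family of lifts $(\tilde f_s)$ from the identity to a lift $\tilde f$ of $f$. Following the angle of $\tilde f_s(w)-\tilde f_s(z)$ continuously in $s$ defines a homeomorphism $\hat f$ of $\hat W$ that lifts $\tilde f\times\tilde f$. If $z\in\tilde C_0$, this vector never points below the horizontal. So, for $p=(z,w,t)$,
\begin{equation}\label{e:norm}
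z\in\tilde C_0\ \text{ and }\ |\theta(p)|\leq 1/2\quad\Longrightarrow\quad |\theta(\hat f(p))|\leq1/2.
\end{equation}
Only one lift of $\tilde f\times \tilde f$ has this property. Since translations preserve angles, $\theta\circ\hat f$ depends on $f$ alone.

Let $\gamma:[0,1]\to\tilde\A$ be a path that starts on $\tilde C_0$ and avoids a point $w$. Follow the angle of $w-\gamma(s)$, starting from its representative in $[-1/2,1/2]$, and call $\theta(\gamma,w)$ the final value. It is continuous in $w$, and clearly
\begin{equation}\label{e:small}
|\theta(\gamma,w)|<1\quad\text{if $w$ is not directly below any point of $\gamma$.}
\end{equation}
Put $[\gamma,w]=(\gamma(1),w,\theta(\gamma,w))\in\hat W$. By \eqref{e:norm} and uniqueness of path lifting,
\begin{equation}\label{e:nat}
\hat f^k[\gamma,w]=[\tilde f^k\circ\gamma,\tilde f^k(w)]\quad\text{for all }k\in\Z.
\end{equation}

\subsection{Monotone maps}

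\begin{definition*}
The map $f$ is \emph{$\mathcal V$-increasing} if, for all $p\in\hat W$ and $j\in\Z$,
\begin{equation}\label{e:mono}
\theta(p)\geq j\quad\Longrightarrow\quad\theta(\hat f(p))>j.
\end{equation}
It is \emph{$\mathcal V$-decreasing} if the same holds with both inequalities reversed, and \emph{$\mathcal V$-monotone} in either case. For $\mathcal F=h(\mathcal V)$, these words apply to $f$ and $\mathcal F$ when they apply to $h^{-1}\circ f\circ h$ and $\mathcal V$.
\end{definition*}

This is the notion of \cite[\S2.4]{L2}. To see it, define $q:\R\to\Z$ by $q(j)=2j$ and $q=2j+1$ on $(j,j+1)$, for $j\in\Z$. This map is continuous for the digital topology used in \cite{L2}. The abstract angle of $(z,w)$ for the foliation $f_s^{-1}(\mathcal V)$ is the value of $q$, modulo $4$, at the angle of $\tilde f_s(w)-\tilde f_s(z)$. Its variation from $s=0$ to $s=1$ is therefore
$$\tau(z,w,\mathcal V,f^{-1}(\mathcal V))=q(\theta(\hat f(p)))-q(\theta(p)).$$
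Le Calvez calls $f$ increasing when this number is always non negative and vanishes only if $q(\theta(p))$ is odd. That is exactly \eqref{e:mono}, and his definition is invariant under conjugacy.

\emph{From now on we take $\mathcal F=\mathcal V$}, as we may after a conjugacy. By contraposition, $f$ is increasing if and only if $f^{-1}$ is decreasing. The reflection $(x,y)\mapsto(x,1-y)$ changes $\theta$ into $1-\theta$, so it conjugates monotone maps to monotone maps. We can thus reverse time, and exchange $C_0$ with $C_1$.

The next statement and its proof come from \cite{L2}. It only serves to apply the theorems to twist maps.

\begin{proposition}\label{p:twist}
Positive twist maps are $\mathcal V$-decreasing.
\end{proposition}

\begin{proof}
The set $P=\theta^{-1}([-1,0])$ is a copy of the connected set of pairs $(z,w)$ such that $w$ is not strictly to the left of $z$. If $\tilde f(w)$ is directly above $\tilde f(z)$, the twist condition puts $w$ strictly to the left of $z$. So $\theta\circ\hat f$ has no zero on $P$. It equals $-1/2$ when $z,w\in\tilde C_0$, hence it is negative on $P$. Finally $\hat f$ commutes with $(z,w,t)\mapsto(w,z,t+1)$, so $\theta(\hat f(p))<j$ whenever $j-1\leq\theta(p)\leq j$.
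\end{proof}

\subsection{Two lemmas}

The first lemma involves no dynamics. It says that, for points of a continuum containing $C_1$, the hypothesis of \eqref{e:small} need only be checked at the end of the path.

\begin{lemma}\label{l:path}
Let $X\subset\A$ be a continuum containing $C_1$, and let $\gamma$ be a path in $\tilde\A\setminus\tilde X$ that starts on $\tilde C_0$. If no point of $\tilde X$ is directly below $\gamma(1)$, then $|\theta(\gamma,w)|<1$ for every $w\in\tilde X$.
\end{lemma}

\begin{proof}
The continuous function $\theta(\gamma,\cdot)$ omits the values $\pm1$ on $\tilde X$. So the set $B=\{w\in\tilde X\mid |\theta(\gamma,w)|\geq1\}$ is open and closed in $\tilde X$. By \eqref{e:small}, each of its points is directly below a point of $\gamma$, so $B$ is compact and misses $\tilde C_1$. Then $\pi(B)$ is open and closed in $X$ and misses $C_1$. As $X$ is connected, $B$ is empty.
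\end{proof}

The second lemma is the only place where monotonicity enters the proofs of Theorems \ref{t:birkhoff} and \ref{t:mather}. It is a variant of \cite[Proposition 2.3]{L2}.

\begin{definition*}
A pair $(z,w)\in W$ is \emph{tame} if it has a lift $p\in\hat W$ such that $|\theta(\hat f^k(p))|<1$ for at least one $k>0$ and at least one $k<0$.
\end{definition*}

\begin{lemma}\label{l:tame}
If $f$ is $\mathcal V$-monotone and $w$ is directly below $z$, then $(z,w)$ is not a limit of tame pairs.
\end{lemma}

\begin{proof}
Tameness is the same for $f$ and $f^{-1}$, so we may assume that $f$ is increasing. Along an orbit of $\hat f$, a value $\theta\geq1$ is followed only by values $>1$, and a value $\theta\leq-1$ is preceded only by values $<-1$. Hence every tame pair has a lift in the closed set
$$Z=\{p\in\hat W\mid \theta(\hat f(p))\leq1\ \text{ and }\ \theta(\hat f^{-1}(p))\geq-1\},$$
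and $|\theta|<1$ on $Z$. Since $\theta$ is bounded on $Z$, a limit in $W$ of tame pairs also has a lift in $Z$. Its angle is therefore not an odd integer.
\end{proof}

\section{Birkhoff Theory}\label{s:birkhoff}

We prove a statement that covers annuli and disks together, and that is also what the next section needs.

\begin{theorem}\label{t:envelope}
Let $f$ be non wandering and $\mathcal V$-monotone, and let $X$ be an invariant continuum containing $C_1$. Set
$$\psi(x)=\min\{y\mid (x,y)\in X\},\qquad V=\{(x,y)\in\A\mid y<\psi(x)\}.$$
Then $\psi$ is continuous, $V$ is the union of the components of $\A\setminus X$ that meet $C_0$, and the graph of $\psi$ is invariant.
\end{theorem}

\begin{proof}
Since $X$ is closed, $\psi$ is lower semicontinuous and $V$ is open. Since $f$ is non wandering, the points of $V$ that return to $V$ at some positive time form a dense open subset of $V$. The same is true for negative times. So the set $R$ of points of $V$ that do both is dense in $V$.

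Let $z\in\tilde R$ and $w\in\tilde X$, and let $\gamma$ be the vertical path from $\tilde C_0$ to $z$. Every path $\tilde f^k\circ\gamma$ avoids $\tilde X$. Whenever $\tilde f^k(z)\in\tilde V$, Lemma~\ref{l:path} applies to this path, and by \eqref{e:nat} it gives $|\theta(\hat f^k[\gamma,w])|<1$. Thus $(z,w)$ is tame.

By Lemma~\ref{l:tame}, no point of $X$ is directly below a point of $\overline R=\overline V$. In other words $\overline V\subset\{y\leq\psi(x)\}$. So $\psi$ is upper semicontinuous, hence continuous.

The same inclusion shows that $V$ is closed in $\A\setminus X$. It is also open, it contains $C_0\setminus X$, and each of its points is joined to $C_0$ within $V$. So it is the stated union of components, and in particular it is invariant. The graph of $\psi$ equals $\partial V\cup(X\cap C_0)$, so it is invariant too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:birkhoff}]
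By symmetry, let $U$ be an invariant lower annulus or lower disk. We check that $X=\A\setminus U$ is a continuum containing $C_1$. The boundary of the surface $U$ is $U\cap(C_0\cup C_1)$. It is connected and meets $C_0$, so $C_1\subset X$. Next, $U$ has an exhaustion by compact sets $K_n$ with $U\setminus K_n$ connected, so its frontier $\partial U=\bigcap_n\overline{U\setminus K_n}$ is connected. If $X$ split into two non empty closed sets, one of them would miss $\partial U$, and would be open and closed in $\A$. So $X$ is connected.

Theorem~\ref{t:envelope} now gives $U=\{y<\psi(x)\}$ with $\psi$ continuous. For an annulus, $\psi>0$ and $\partial U$ is the graph of $\psi$. For a disk, $\{\psi>0\}$ is an open interval $I$ of $\T$, possibly the complement of a point. Then $\partial U$ is the graph of $\psi$ over $\overline I$, and it meets $C_0$ exactly over the ends of $I$. In both cases $U$ is regular and $\partial U$ is transverse to $\mathcal V$.
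\end{proof}

For twist maps, Birkhoff's Lipschitz bound follows in the usual way. Let $L$ bound the absolute value of the slopes of the curves $f^{\pm1}(\{x\}\times[0,1])$. In the notation of \cite[Theorem 1.1]{L2}, one can take $L=\cot\beta$.

\begin{corollary}
An invariant lower annulus of a non wandering positive twist map is the region under the graph of an $L$-Lipschitz function $\psi:\T\to(0,1]$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:twist} and Theorem~\ref{t:birkhoff}, only the Lipschitz bound remains. Work in $\tilde\A$, where $D=\{y\leq\psi(x)\}$ is invariant, and let $z=(x,\psi(x))$. The vertical segment from $\tilde f^{\pm1}(z)$ down to $\tilde C_0$ lies in $D$. Its image by $\tilde f^{\mp1}$ is a curve in $D$ from $z$ to $\tilde C_0$, with slope at most $L$ in absolute value. This curve runs to the right for one sign and to the left for the other. Hence $\psi(x')\geq\psi(x)-L|x'-x|$ for every $x'$.
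\end{proof}

\begin{remark*}
The set $V$ of vertically accessible points is classical; see \cite{Fa,H,KH}. The difference here is that we never look at $U\setminus V$. The contradiction comes from one point $w$ and the returns to $V$ of nearby verticals. This replaces Proposition 2.1, Lemma 3.2 and both halves of the proof of Theorem 3.1 in \cite{L2}.
\end{remark*}

\section{Mather's theorem}\label{s:mather}

In this section $f$ satisfies the hypotheses of Theorem~\ref{t:mather}, so its only invariant graphs are $C_0$ and $C_1$. In Theorem~\ref{t:envelope} we must then have $\psi\equiv1$ or $\psi\equiv0$. By symmetry we obtain:

\medskip
\noindent$(*)$\quad\emph{An invariant continuum that strictly contains one boundary circle contains the other.}

\medskip
The construction in the next lemma is Birkhoff's, and its use for this problem comes from \cite{L1}.

\begin{lemma}\label{l:continua}
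There are continua $X_0\supsetneq C_0$ and $X_1\supsetneq C_1$ such that, as $k\to+\infty$, the height tends uniformly to $0$ on $f^{-k}(X_0)$ and uniformly to $1$ on $f^k(X_1)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to construct $X_1$. Put $N=\T\times(1/2,1]$, and let $U_n$ be the component of $\bigcap_{k=0}^nf^{-k}(N)$ that contains $C_1$. These open sets decrease, and $U_{n+1}$ is a component of $N\cap f^{-1}(U_n)$.

Suppose that $\overline{U_{n+1}}\subset N$. Then $U_{n+1}$ is open and closed in $f^{-1}(U_n)$, so $f^{-1}(U_n)=U_{n+1}\subset U_n$. The open set $U_n\setminus f^{-1}(\overline{U_n})$ is then disjoint from its backward iterates, hence empty. So $\overline{U_n}$ is invariant, contrary to $(*)$.

Therefore the continuum $X_1=\bigcap_n\overline{U_n}$ meets $\T\times\{1/2\}$. It contains $C_1$, misses $C_0$, and satisfies $f(X_1)\subset X_1$. The continua $f^k(X_1)$ decrease to an invariant continuum, which is $C_1$ by $(*)$.
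\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mather}]
Up to replacing $f$ by $f^{-1}$, it suffices to find an orbit going from $C_0$ to $C_1$. Suppose there is none. Put $Y=\bigcup_{m\in\Z}f^m(X_0)$ and fix $w\in\tilde X_1\setminus\tilde C_1$. By $(*)$, $\overline Y$ contains $C_1$. So $\tilde Y$ accumulates at the point of $\tilde C_1$ directly above $w$. We contradict Lemma~\ref{l:tame} by showing that $(z,w)$ is tame for every $z\in\tilde Y$.

Choose $m$ with $z\in\tilde f^m(\tilde X_0)$. As no orbit goes from $C_0$ to $C_1$, three things hold: $f^m(X_0)$ misses $X_1$, the forward orbit of $z$ does not tend to $\tilde C_1$, and the backward orbit of $w$ does not tend to $\tilde C_0$. By Lemma~\ref{l:continua} there are integers $l<0<k$ such that
\begin{itemize}
\item $\tilde f^k(z)$ has smaller height than every point of $f^k(X_1)$;
\item $\tilde f^l(w)$ has greater height than every point of $f^{l+m}(X_0)$.
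\end{itemize}
The open set
$$\{\zeta\in\A\setminus X_1\mid p_2(f^l(\zeta))<p_2(\tilde f^l(w))\}$$
contains the connected set $f^m(X_0)$, so it contains a path from $C_0$ to $\pi(z)$. Let $\gamma$ be the lift of this path that ends at $z$. The path $\tilde f^l\circ\gamma$ stays lower than $\tilde f^l(w)$, so $|\theta(\hat f^l[\gamma,w])|<1$ by \eqref{e:small} and \eqref{e:nat}. Lemma~\ref{l:path}, applied to $f^k(X_1)$ and $\tilde f^k\circ\gamma$, gives $|\theta(\hat f^k[\gamma,w])|<1$. So $(z,w)$ is tame.
\end{proof}

\begin{remark*}
The plan of making an iterate of $X_0$ meet $X_1$ is that of \cite{L1,L2}. In \cite{L2} the angle bounds come from a version of Birkhoff's theorem for forward or backward invariant domains (Proposition 3.3 and Lemma 4.4 there). That version is not needed here: the absence of a connecting orbit supplies the bounds, through a comparison of heights.
\end{remark*}

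\section{Poincar\'e--Birkhoff Theorem}\label{s:pb}

What follows is the first proof of \cite[Theorem 5.1]{L2}, written with real angles.

\begin{proof}[Proof of Theorem~\ref{t:pb}]
We may assume that $f$ is increasing. Suppose that the fixed points of $\tilde f$ project onto at most one point, necessarily an interior one. Let $E$ be the complement of this projection. It is invariant, and $E$ and $\tilde E$ are connected. The angle of $\tilde f(z)-z$ defines a continuous map $E\to\R/2\Z$ that is constant on $C_0$ and on $C_1$. These circles generate $H_1(E;\Z)$, so the map has a continuous lift $\varphi:E\to\R$, which we choose equal to $1/2$ or $-1/2$ on $C_0$.

For $z\in\tilde E$ put $p(z)=(z,\tilde f(z),\varphi(\pi(z)))$. The points $\hat f(p(z))$ and $p(\tilde f(z))$ lift the same pair, and they coincide on $\tilde C_0$ by \eqref{e:norm}. So they coincide on $\tilde E$. By \eqref{e:mono}, $\varphi\geq j$ implies $\varphi\circ f>j$ for every integer $j$.

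The values of $\varphi$ on $C_0$ and $C_1$ are distinct elements of $1/2+\Z$, so some integer $j$ lies between them. The open sets $\{\varphi<j\}$ and $\{\varphi\circ f>j\}$ are non empty and cover $E$, so their intersection $O$ is non empty. But $\varphi>j$ on $f^k(O)$ for every $k\geq1$, so $O$ is disjoint from its forward iterates. This contradicts the hypothesis on $f$.
\end{proof}

\end{document}
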